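\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\UB}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ca}{\operatorname{Cap}}
\newcommand{\loc}{\mathrm{loc}}

\title{Capacitary differentiability of potentials with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Verdera proved that the potential $K\star\mu$ of a finite Radon measure in $\RN$ is almost everywhere differentiable in the capacity sense if $|\nabla^jK(x)|\le C|x|^{1-N-j}$ for $j=0,1,2$. We reach the same conclusion, together with a pointwise Lipschitz estimate, under two integral Dini conditions on $\nabla K$, one on its size and one on its radial oscillation. For a homogeneous kernel they say only that $\nabla K$ is in $L\log L$ on the unit sphere. Both conditions are optimal: if either is relaxed, there are potentials that are approximately differentiable almost nowhere. We also show that, for an arbitrary kernel, the local Lipschitz estimate is equivalent to the approximate differentiability almost everywhere of all potentials, and that it does not imply capacitary differentiability.
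\end{abstract}

\section{Introduction}

Let $K$ be a real kernel in $W^{1,1}_{\loc}(\RN\setminus\{0\})$, $N\ge2$. We ask how regular $K$ has to be for $K\star\mu$ to be differentiable almost everywhere, whatever the finite signed Radon measure $\mu$. The model is $|x|^{1-N}$, so we look at the rescaled kernels
$$
K_R(x)=R^{N-1}K(Rx),\quad R>0,\qquad\text{on the annulus}\quad A=\{1/2<|x|<2\}.
$$
For $0<t\le1$ we measure the size and the radial oscillation of $\nabla K$ by
$$
\alpha(t)=\sup_{R>0}\int_A\Big(|\nabla K_R|-\frac1t\Big)^+dx,\qquad
\omega(t)=\sup_{\substack{R>0\\ 1\le\tau\le1+t}}\int_A|\nabla K_{\tau R}-\nabla K_R|\,dx.
$$
Our hypotheses are
\begin{equation}\label{size}
\sup_{R>0}\int_A|K_R|\,dx<\infty
\end{equation}
and
\begin{equation}\label{dini}
\int_0^1\alpha(t)\,\frac{dt}{t}<\infty,\qquad \int_0^1\omega(t)\,\frac{dt}{t}<\infty .
\end{equation}
Being a Sobolev function, $K$ has Lebesgue points outside a Borel set $Z\ni0$ with $\mathcal H^{N-1}(Z)=0$ \cite[4.8 and 5.6.3]{EG}. We give $K$ its Lebesgue value off $Z$ and the value $0$ on $Z$. The potential $K\star\mu$ is defined where the integral converges absolutely.

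Call a positive compactly supported measure $\nu$ \emph{admissible} if $|x|^{1-N}\star\nu\le1$ everywhere. The capacity $\ca(E)$ of a set $E$ is the supremum of the masses of the admissible measures supported in $E$. If $E$ is a Borel set, this is the supremum of $\nu(E)$ over all admissible $\nu$, so $\ca$ is countably subadditive on Borel sets. One has $\ca(B(a,r))=c\,r^{N-1}$ and $|E|^{(N-1)/N}\le C\ca(E)$. Following \cite{CV,V}, a function $u$ is \emph{differentiable in the capacity sense} at $a$ if, for some $\vec v\in\RN$,
\begin{equation}\label{difcap}
\sup_{t>0}\,t\,\ca\Big(\Big\{x\in B(a,r):\frac{|u(x)-u(a)-\vec v\cdot(x-a)|}{|x-a|}>t\Big\}\Big)=o(r^{N-1})
\end{equation}
as $r\to0$. This property implies weak $L^{N/(N-1)}$ differentiability, $L^p$ differentiability for $p<N/(N-1)$, and approximate differentiability.

\begin{theoremA}
Let $K$ satisfy \eqref{size} and \eqref{dini}, and let $\mu$ be a finite Radon measure. Then $K\star\mu$ is defined outside a set of zero capacity, and it is differentiable in the capacity sense almost everywhere.

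In particular this holds for $K(x)=\Omega(x/|x|)\,|x|^{1-N}$ whenever $\Omega\in W^{1,1}(S^{N-1})$ and $|\nabla\Omega|\in L\log L(S^{N-1})$.
\end{theoremA}

For the last assertion, note that a homogeneous kernel has $K_R=K$ and $\omega=0$, and that $\int_0^1(s-1/t)^+\,dt/t=s\log s-s+1$ for $s\ge1$.

The earlier results that we know require two derivatives of the kernel. For homogeneous kernels of class $C^2$, Haj\l asz \cite{H} obtained approximate differentiability, and Alberti, Bianchini and Crippa \cite{ABC} obtained $L^p$ differentiability for $p<N/(N-1)$. Under the assumption
\begin{equation}\label{old}
|\nabla^jK(x)|\le C\,|x|^{1-N-j},\qquad j=0,1,2,
\end{equation}
Ambrosio, Ponce and Rodiac \cite{APR} reached weak $L^{N/(N-1)}$ differentiability, and Verdera \cite{V} proved \eqref{difcap}. Theorem A contains these results, since \eqref{old} gives $\alpha(t)=0$ for small $t$ and $\omega(t)\le Ct$. It asks for no continuity of $\nabla K$ in the angular variables. If $N\ge3$ the kernel need not even be bounded on the sphere. For instance, writing $x=(x_1,x')$, one may take $K(x)=|x|^{1-N+s}|x'|^{-s}$ with $0<s<N-2$.

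Conditions of the type \eqref{dini} come from the work of Seeger \cite{Se} on the weak type $(1,1)$ of rough singular integrals; see also \cite{CR}. Lai \cite{L} has recently proved the weak type $(1,1)$ of the maximal truncations for homogeneous kernels in $L\log L$. These theorems do not suffice to run the proof in \cite{V}, which bounds a Taylor remainder by $\nabla^2K$ and dominates $K$ by $|x|^{1-N}$. We use Seeger's method instead to show that $K\star\mu$ is a Sobolev function plus a remainder living on a small set. The remainder is handled by a weak capacitary inequality for unbounded kernels (Proposition \ref{wcap}).

The same decomposition gives a Lipschitz estimate. For the kernels \eqref{old}, estimates of this kind are in \cite{APR,V}; see also \cite{BC}. We write $u_B$ for the mean of $u$ on $B$.

\begin{theoremB}
Let $K$ satisfy \eqref{size} and \eqref{dini}. There are constants $C_0$ and $C$ such that, if $\mu$ is a finite Radon measure, $u=K\star\mu$ and
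$$
I(x)=C_0\sup_{r>0}\frac1{r^{N+1}}\int_{B(x,r)}|u-u_{B(x,r)}|\,dy,
$$
then $t\,|\{I>t\}|\le C\|\mu\|$ for all $t>0$, and
\begin{equation}\label{lip}
|u(x)-u(y)|\le|x-y|\,\big(I(x)+I(y)\big)
\end{equation}
for all $x\ne y$ outside a set of zero capacity.
\end{theoremB}

An estimate of this form is necessary for differentiability. In the next result we only assume that $K$ is a measurable function with
\begin{equation}\label{uloc}
\sup_{a\in\RN}\int_{B(a,1)}|K|\,dx<\infty,
\end{equation}
so that all its potentials are locally integrable.

\begin{theoremC}
Each kernel satisfying \eqref{uloc} has exactly one of the following properties.
\begin{itemize}
\item[\rm(i)] There is a constant $C$ such that, for each finite Radon measure $\mu$, the potential $u=K\star\mu$ satisfies \eqref{lip} outside a Lebesgue null set, with a measurable $I\ge0$ such that
$$
t\,|\{x\in B(a,1):I(x)>t\}|\le C\|\mu\|,\qquad a\in\RN,\ t>0.
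$$
In this case all potentials are approximately differentiable almost everywhere.
\item[\rm(ii)] For all $f$ in a residual subset of $L^1(\RN)$, the potential $K\star f$ is approximately differentiable at almost no point.
\end{itemize}
\end{theoremC}

Our last theorem shows that Theorem A is sharp. By a \emph{modulus} we mean a continuous, increasing and concave function $\vartheta:[0,1]\to[0,1]$ with $\vartheta(0)=0$. Homogeneous always means homogeneous of degree $1-N$.

\begin{theoremD}
Let $\vartheta$ be a modulus with $\int_0^1\vartheta(t)\,dt/t=\infty$.
\begin{itemize}
\item[\rm(a)] There is a homogeneous kernel with property {\rm(ii)} which is continuous and locally in $W^{1,1}$ off the origin, and has $\alpha\le\vartheta$ and $\omega=0$.
\item[\rm(b)] There is a kernel with property {\rm(ii)} which is $C^\infty$ off the origin, satisfies \eqref{old} for $j=0,1$, and has $\alpha=0$ and $\omega\le\vartheta$.
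\item[\rm(c)] There is a positive homogeneous kernel with property {\rm(i)} such that, for all $f$ in a residual subset of $L^1(\RN)$, the potential $K\star f$ is differentiable in the capacity sense at almost no point.
\end{itemize}
\end{theoremD}

Thus, given two moduli $\vartheta_1$ and $\vartheta_2$, the conclusion of Theorem A holds for all kernels with \eqref{size}, $\alpha\le\vartheta_1$ and $\omega\le\vartheta_2$ \emph{if and only if} both moduli satisfy the Dini condition. In particular, the condition $j=2$ in \eqref{old} can be dropped for homogeneous kernels, but not in general. We do not claim that \eqref{dini} is necessary for each individual kernel. For a homogeneous kernel we find the necessary condition that $\nabla K$ be locally in the Hardy space $H^1$ off the origin, and (c) shows that this is not sufficient.

Sections 2 to 5 contain the proofs of Theorems A to D, in that order. Positive constants, denoted by $C$ or $c$, may depend on $N$ and $K$ and may vary from line to line. Balls are open, dyadic cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $M$ is the centered Hardy--Littlewood maximal operator.

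\section{Proof of Theorem A}

\subsection*{The dyadic pieces of the kernel}

By \eqref{size} and \eqref{dini} the functions $K_R$ are bounded in $W^{1,1}(A)$, hence in $L^{N/(N-1)}(A)$. Summing over dyadic annuli we get
\begin{equation}\label{ball}
\int_{B(0,r)}|K|\,dx\le Cr,\qquad r>0.
\end{equation}
Since the norm of $K$ in $L^{N/(N-1)}(RA)$ equals that of $K_R$ in $L^{N/(N-1)}(A)$, condition \eqref{uloc} holds too. Put
$$
\beta(t)=\alpha(t)+\omega(t)+t^{1/(N-1)}.
$$
This function is increasing, so by \eqref{dini} the series $\sum_{s\ge0}\beta(2^{-\ep s})$ converges for each $\ep>0$.

Fix a radial, radially non-increasing $\varphi\in C_0^\infty(B(0,2))$ that equals $1$ near the closed unit ball. Let $\eta(x)=\varphi(x)-\varphi(2x)$, so that $\eta\in C_0^\infty(A)$, and set
$$
f_j=\eta\,K_{2^j},\qquad K^j(x)=\eta(2^{-j}x)K(x)=2^{-j(N-1)}f_j(2^{-j}x),\qquad j\in\mathbb Z.
$$
We call a Borel function $h$ \emph{radially $L$-Lipschitz} if it vanishes outside $\{1/4\le|x|\le2\}$ and $r\mapsto h(r\theta)$ has Lipschitz constant at most $L$ for every $\theta\in S^{N-1}$.

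\begin{lemma}\label{pieces}
For $j\in\mathbb Z$ and $0<t\le1$ we have
\begin{equation}\label{tail}
\int\Big(|\nabla f_j|-\frac2t\Big)^+dx\le C\beta(t),
\end{equation}
and there is a radially $Ct^{-2}$-Lipschitz vector field $h$ with $\|\nabla f_j-h\|_1\le C\beta(t)$.
\end{lemma}

\begin{proof}
Let $R=2^j$. Inequality \eqref{tail} follows from $|\nabla f_j|\le(|\nabla K_R|+C|K_R|)\chi_A$ and from $(s-1/t)^+\le t^{1/(N-1)}s^{N/(N-1)}$, applied with $s=C|K_R|$.

Let $1\le\tau\le1+t$. The identity $R\,\partial_RK_R=(N-1)K_R+x\cdot\nabla K_R$ gives $\|K_{\tau R}-K_R\|_{L^1(A)}\le Ct$. Moreover
$$
\tau^N(\nabla f_j)(\tau x)-\nabla f_j(x)=\nabla\Big[\big(\eta(\tau x)-\eta(x)\big)K_{\tau R}(x)+\eta(x)\big(K_{\tau R}-K_R\big)(x)\Big].
$$
Hence the left hand side has $L^1$ norm at most $Ct+\omega(t)\le C\beta(t)$. By \eqref{tail} there is a Borel field $k$, vanishing off $A$, with $|k|\le2/t$ and $\|\nabla f_j-k\|_1\le C\beta(t)$. The field
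$$
h(r\theta)=\frac1t\int_1^{1+t}\tau^Nk(\tau r\theta)\,d\tau=\frac1{t\,r^{N+1}}\int_r^{(1+t)r}s^Nk(s\theta)\,ds
$$
has the required properties.
\end{proof}

\begin{lemma}\label{ltwo}
If $g\in L^1\cap L^2$, then $\|\nabla(K\star g)\|_2\le C\|g\|_2$.
\end{lemma}

\begin{proof}
Clearly $|\widehat{\nabla f_j}(\xi)|\le C|\xi|$. For $|\xi|\ge1$ take $h$ as in Lemma \ref{pieces}, with $t=|\xi|^{-1/8}$. Integration by parts along rays gives
$$
|\widehat h(\xi)|\le Ct^{-2}\int_{S^{N-1}}\min(1,|\theta\cdot\xi|^{-1})\,d\theta\le Ct^{-2}|\xi|^{-1/2}.
$$
Thus $|\widehat{\nabla f_j}(\xi)|\le C|\xi|^{-1/4}+C\beta(|\xi|^{-1/8})$ for $|\xi|\ge1$. It follows that
$$
\sum_j|\widehat{\nabla K^j}(\xi)|=\sum_j|\widehat{\nabla f_j}(2^j\xi)|\le C .
$$
The partial sums of $\sum_jK^j\star g$ converge to $K\star g$ in $L^1_{\loc}$, and by Plancherel's theorem their gradients have $L^2$ norm at most $C\|g\|_2$.
\end{proof}

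\subsection*{A weak capacitary inequality}

The next inequality is classical when $|K(x)|\le C|x|^{1-N}$.

\begin{proposition}\label{wcap}
For each finite positive measure $\sigma$ and each $t>0$,
$$
t\,\ca\big(\{(MK)\star\sigma>t\}\big)\le C\|\sigma\|.
$$
\end{proposition}

We shall dominate $MK$ by a sum of the form
\begin{equation}\label{gamma}
\Gamma=\sum_ic_i\,r_i^{1-N}\chi_{B(z_i,r_i)},\qquad c_i\ge0.
\end{equation}
To such a countable system of weighted balls we attach the number
$$
[\Gamma]=\sup_{d>0}\ \sum\{c_i: r_i\le d\le2(r_i+|z_i|)\}.
$$
Let $\Gamma_m$, $m\ge0$, be obtained from \eqref{gamma} by replacing each $r_i$ by $2^mr_i$. Then $[\Gamma_m]\le[\Gamma]$, because $2^mr_i\le d\le2(2^mr_i+|z_i|)$ implies $r_i\le2^{-m}d\le2(r_i+|z_i|)$.

\begin{lemma}\label{balls}
For each finite positive measure $\sigma$ and each $t>0$,
$$
t\,\ca(\{\Gamma\star\sigma>t\})\le C\,[\Gamma]\,\|\sigma\|.
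$$
\end{lemma}

\begin{proof}
We combine an energy estimate with the nearest point argument that proves the classical weak maximum principle. Assume $[\Gamma]=1$, and let $\nu\ne0$ be an admissible measure supported in $\{\Gamma\star\sigma>t\}$. Note that $\nu(B(x,r))\le r^{N-1}$ for all balls.

Given $z$ and $r$, tile $\RN$ by congruent cubes $P$ of diameter $r/2$. If $x-y\in B(z,r)$, then the cube containing one of the two points determines the cube containing the other up to $C$ choices. Since $2\nu(P)\nu(P')\le\nu(P)^2+\nu(P')^2$, we get
$$
(\nu\times\nu)\{x-y\in B(z,r)\}\le C\sum_P\nu(P)^2\le C\,(\nu\times\nu)\{|x-y|<r\}.
$$
The weights $c_i$ with $d/2\le r_i\le d$ add up to at most $1$, whatever $d$ is. Therefore $\sum_{r_i>|x-y|}c_ir_i^{1-N}\le C|x-y|^{1-N}$, and
$$
\iint\Gamma(x-y)\,d\nu(x)\,d\nu(y)\le C\iint|x-y|^{1-N}d\nu(x)\,d\nu(y)\le C\|\nu\|.
$$
The same holds for $\Gamma_1$. The function $V(y)=\int\Gamma_1(x-y)\,d\nu(x)$ is lower semicontinuous. So, for a suitable constant $C_1$, the set $E=\{y\in\operatorname{spt}\nu:V(y)\le C_1\}$ is compact and $\nu(E)\ge\|\nu\|/2$.

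Let $y\in\RN$, let $y'$ be a point of $E$ nearest to $y$, and put $d=|y-y'|$. Consider
$$
\int_E\Gamma(x-y)\,d\nu(x)=\sum_ic_i\,r_i^{1-N}\nu\big(E\cap B(y+z_i,r_i)\big).
$$
If $r_i\ge d$, then $B(y+z_i,r_i)\subset B(y'+z_i,2r_i)$, so these terms add up to at most $2^{N-1}V(y')$. The terms with $r_i+|z_i|\le d$ vanish. The remaining ones have $r_i<d<r_i+|z_i|$ and each is at most $c_i$, so they add up to at most $1$. The integral is thus bounded by $C$ for every $y$, and
$$
\frac t2\,\|\nu\|\le\int_E\Gamma\star\sigma\,d\nu\le C\|\sigma\|.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{wcap}]
The first step is a dyadic form of the boxing inequality \cite{Gu} that keeps track of the sizes of the cubes. Fix $j$ and write $f=f_j$. Let $Q_0=[-8,8)^N$. Its dyadic descendants of generation $n$ have side $2^{4-n}$. For each descendant $Q$ put
$$
m_Q=\min\big\{s\ge0:|Q\cap\{|f|>s\}|\le2^{-N-1}|Q|\big\}.
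$$
Then $m_{Q_0}=0$, because $f$ is supported in $B(0,2)$. For $Q\ne Q_0$ let $a_Q$ be the largest of the numbers $m_P$ with $Q\subsetneq P\subset Q_0$, and let $d_Q=(m_Q-a_Q)^+$. At a Lebesgue point $x\in Q_0$ of $f$ we have $m_Q\to|f(x)|$ as $Q$ shrinks to $x$. Hence
\begin{equation}\label{records}
|f(x)|\le\sup_{Q\ni x}m_Q=\sum_{x\in Q\ne Q_0}d_Q.
\end{equation}

Suppose that $d_Q>0$. The function $\min((|f|-a_Q)^+,d_Q)$ equals $d_Q$ on a subset of $Q$ of measure at least $2^{-N-1}|Q|$. It vanishes on at least half of $Q$, because $a_Q\ge m_P$ for the parent $P$ of $Q$. By Poincar\'e's inequality there is $c_0=c_0(N)>0$ such that
$$
2c_0\,d_Q\,\ell(Q)^{N-1}\le\int_{W_Q}|\nabla f|\,dx,\qquad W_Q=Q\cap\{a_Q<|f|<m_Q\}.
$$
The sets $W_Q$ are pairwise disjoint, since $a_{Q'}\ge m_Q$ when $Q'\subsetneq Q$.

Select a cube $Q$ of generation $n\ge1$ if $c_0d_Q>2^{1+n/2}\ell(Q)$. In that case
$$
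c_0\,d_Q\,\ell(Q)^{N-1}\le\int_{W_Q}\big(|\nabla f|-2^{1+n/2}\big)^+dx.
$$
The other cubes of generation $n$ have $d_Q\le C2^{-n/2}$, so the cubes that are not selected contribute at most a dimensional constant to \eqref{records}. Select also $Q_0$, with $d_{Q_0}$ equal to that constant. If $\mathcal S_j$ is the family of selected cubes, then $|f_j|\le\sum_{\mathcal S_j}d_Q\chi_Q$ almost everywhere, and \eqref{tail} gives
\begin{equation}\label{gen}
\sum_{Q\in\mathcal S_j,\ \ell(Q)\le2^{4-n}}d_Q\,\ell(Q)^{N-1}\le C\beta(2^{-n/2}),\qquad n\ge0.
\end{equation}

For $j\in\mathbb Z$ and $Q\in\mathcal S_j$ take the ball $B(z,r)$ concentric with the cube $\{2^jx:x\in Q\}$, with $r=\sqrt N\,2^j\ell(Q)$. Give it the weight $N^{(N-1)/2}d_Q\,\ell(Q)^{N-1}$. The resulting sum \eqref{gamma} satisfies $|K|\le\sum_j|K^j|\le\Gamma$ almost everywhere. If $Q$ has generation $n$, then $[r,2(r+|z|)]\subset[2^{j-n},C2^j]$. This interval can contain a given $d\in(2^{m-1},2^m]$ only if $j\ge m-C$ and $n\ge j-m$. By \eqref{gen},
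$$
[\Gamma]\le C\sup_m\sum_{j\ge m-C}\beta\big(2^{-(j-m)^+/2}\big)<\infty.
$$
Finally, $M\chi_{B(z,r)}\le C\sum_{m\ge0}2^{-mN}\chi_{B(z,2^mr)}$. Therefore $MK\le C\,\Gamma^*$ everywhere, where $\Gamma^*=\sum_{m\ge0}2^{-m}\Gamma_m$. This is again a sum of the form \eqref{gamma}, with $[\Gamma^*]\le2[\Gamma]$, and Lemma \ref{balls} applies to it.
\end{proof}

\subsection*{A decomposition of the potential}

Fix $\lambda>0$ and let $\mathcal Q$ be the family of maximal dyadic cubes with $|\mu|(Q)>\lambda|Q|$. The Calder\'on--Zygmund decomposition of $\mu$ is
$$
\mu=g\,dx+b,\qquad b=\sum_{Q\in\mathcal Q}b_Q,\qquad b_Q=\chi_Q\,\mu-\frac{\mu(Q)}{|Q|}\,\chi_Q\,dx.
$$
Here $g\in L^1$, $\|g\|_2^2\le C\lambda\|\mu\|$, $b_Q(Q)=0$ and $\|b_Q\|\le C\lambda|Q|$. Also $\sum\|b_Q\|\le2\|\mu\|$ and $\sum|Q|\le\|\mu\|/\lambda$. Let $b^m$ be the sum of the $b_Q$ with $\ell(Q)=2^m$.

The following lemma is a version of the main estimates of Seeger \cite{Se}, and the microlocal decomposition in its proof is his. We include a proof adapted to our hypotheses.

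\begin{lemma}\label{seeger}
Let $\gamma=1/(2N+6)$. Let $H_j(x)=2^{-jN}h_j(2^{-j}x)$, where the functions $h_j$ are radially $1$-Lipschitz. For each integer $s\ge1$ one can write $\sum_jH_j\star b^{j-s}=F+G$ with
$$
\|F\|_1\le C2^{-\gamma s}\sum_Q\|b_Q\|,\qquad\|G\|_2^2\le C2^{-\gamma s}\lambda\sum_Q\|b_Q\|.
$$
\end{lemma}

\begin{proof}
The functions $F$ and $G$ below depend additively on the family of cubes, so it is enough to prove the estimates for finite subfamilies of $\mathcal Q$.

Put $\rho=2^{-\gamma s}$, so that $2^{-s/2}=\rho^{N+3}$. Partition the sphere into Borel sets $S_e$ of diameter at most $\rho$ and measure comparable to $\rho^{N-1}$, each labelled by one of its points $e$. Let $H_{j,e}(x)=H_j(x)\chi_{S_e}(x/|x|)$. Take $\Phi\in C_0^\infty(-3,3)$ with $0\le\Phi\le1$ and $\Phi=1$ on $[-2,2]$. Let $P_e$ and $L_j$ be the Fourier multiplier operators with symbols
$$
p_e(\xi)=\Phi\Big(\frac{e\cdot\xi}{\rho|\xi|}\Big)\qquad\text{and}\qquad\varphi(2^{j-s/2}\xi).
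$$
We take $F=F_1+F_2$ and $G=\sum_eP_eG_e$, where
\begin{gather*}
F_1=\sum_jH_j\star L_jb^{j-s},\qquad F_2=\sum_{j,e}\big((1-P_e)(1-L_j)H_{j,e}\big)\star b^{j-s},\\
G_e=\sum_j\big((1-L_j)H_{j,e}\big)\star b^{j-s}.
\end{gather*}

The operator $L_j$ is convolution with a Schwartz function at scale $2^{j-s/2}$. If $\ell(Q)=2^{j-s}$, the cancellation of $b_Q$ gives $\|L_jb_Q\|_1\le C2^{-s/2}\|b_Q\|$. As $\|H_j\|_1\le C$, this takes care of $F_1$.

For $F_2$ it suffices to show that
\begin{equation}\label{nonstat}
\|(1-P_e)(1-L_j)H_{j,e}\|_1\le C\rho\,\mathcal H^{N-1}(S_e).
\end{equation}
By scaling we may take $j=0$. If $\theta\in S_e$ and $p_e(\xi)\ne1$, then $|\theta\cdot\xi|\ge\rho|\xi|$. Integrating by parts along rays, we see that the function in \eqref{nonstat} has Fourier transform
$$
\int_{S_e}\int_{1/4}^2\partial_r\big(r^{N-1}h_0(r\theta)\big)\,e^{-2\pi ir\theta\cdot\xi}\,q_\theta(\xi)\big(1-\varphi(2^{-s/2}\xi)\big)\,dr\,d\theta,
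$$
where $q_\theta(\xi)=(1-p_e(\xi))/(2\pi i\,\theta\cdot\xi)$. On $A$ the derivatives of $q_\theta$ of order at most $N+1$ are bounded by $C\rho^{-N-2}$. So the inverse Fourier transform of $q_\theta\eta$ has $L^1$ norm at most $C\rho^{-N-2}$. Now $q_\theta(R\xi)=q_\theta(\xi)/R$ and $1-\varphi(2^{-s/2}\xi)=\sum_{l\ge1}\eta(2^{-l-s/2}\xi)$. Hence the inverse Fourier transform of $q_\theta(\xi)(1-\varphi(2^{-s/2}\xi))$ has $L^1$ norm at most $C\rho^{-N-2}2^{-s/2}=C\rho$. This proves \eqref{nonstat}.

We turn to $G$. If $p_e(\xi)\ne0$, then $S_e$ lies in the band $\{\theta:|\theta\cdot\xi|\le4\rho|\xi|\}$, whose measure is at most $C\rho$. For a given $\xi$ this happens for at most $C\rho^{2-N}$ labels $e$. By Plancherel's theorem,
\begin{equation}\label{overlap}
\|G\|_2^2\le C\rho^{2-N}\sum_e\|G_e\|_2^2.
\end{equation}
Let $M_e$ be the centered maximal operator associated with the dilates of the cylinder $T_e=\{x:|x\cdot e|\le1,\ |x-(x\cdot e)e|\le\rho\}$. A linear change of variables shows that its norm on $L^2$ depends only on $N$. The function $H_{j,e}$ is bounded by $C2^{-jN}$ and supported in $2^{j+1}T_e$. Let $\psi\in L^2$, so that $|(1-L_j)\psi|\le CM\psi$ almost everywhere. If $\ell(Q)=2^{j-s}$, then $\ell(Q)\le\rho2^j$, and therefore
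$$
\Big|\int H_{j,e}(x-y)\,(1-L_j)\psi(x)\,dx\Big|\le C\rho^{N-1}\inf_QM_eM\psi,\qquad y\in Q.
$$
Since the cubes are disjoint and $\|b_Q\|\le C\lambda|Q|$,
$$
\Big|\int G_e\psi\,dx\Big|\le C\rho^{N-1}\sum_Q\frac{\|b_Q\|}{|Q|}\int_QM_eM\psi\,dx\le C\rho^{N-1}\Big(\lambda\sum_Q\|b_Q\|\Big)^{1/2}\|\psi\|_2.
$$
There are at most $C\rho^{1-N}$ labels $e$. So \eqref{overlap} gives $\|G\|_2^2\le C\rho\,\lambda\sum_Q\|b_Q\|$.
\end{proof}

Now let $u=K\star\mu$ and define
\begin{equation}\label{defw}
w(x)=\sum_{Q\in\mathcal Q}\int K(x-y)\,\varphi\Big(\frac{x-y}{\ell(Q)}\Big)\,db_Q(y),\qquad v=u-w.
\end{equation}
Let $U$ be the set of points $a$ such that $\operatorname{dist}(a,Q)<4\ell(Q)$ for some $Q\in\mathcal Q$. Then $|U|\le C\|\mu\|/\lambda$. If $a\notin U$, $y\in Q$ and $|x-y|<2\ell(Q)$, then $|x-y|<|y-a|/2$, and so $|y-a|<2|x-a|$. Consequently
\begin{equation}\label{local}
|w(x)|\le\int_{|y-a|<2|x-a|}|K(x-y)|\,d|b|(y),\qquad a\notin U,
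\end{equation}
wherever $w(x)$ is defined. In particular $w=0$ off $U$.

\begin{proposition}\label{sobolev}
The function $v$ belongs to $W^{1,1}_{\loc}(\RN)$, and $\nabla v=F+G$ with $\|F\|_1\le C\|\mu\|$ and $\|G\|_2^2\le C\lambda\|\mu\|$.
\end{proposition}

\begin{proof}
Since $(1-\varphi(2^{-m}x))K(x)=\sum_{j>m}K^j(x)$, we have
$$
v=K\star g+\sum_{s\ge1}\sum_jK^j\star b^{j-s}.
$$
The series is dominated by $|K|\star|b|$, so it converges absolutely in $L^1_{\loc}$ and may be differentiated term by term in the sense of distributions. Lemma \ref{ltwo} deals with $K\star g$.

Fix $s$, and let $h_j$ be the fields given by Lemma \ref{pieces} for $t=2^{-\gamma s/8}$. Then $\nabla K^j$ differs from $2^{-jN}h_j(2^{-j}\cdot)$ by at most $C\beta(t)$ in $L^1$. Applying Lemma \ref{seeger} to the components of $c\,t^2h_j$, we obtain $\sum_j\nabla K^j\star b^{j-s}=F_s+G_s$ with
$$
\|F_s\|_1\le C\big(\beta(2^{-\gamma s/8})+2^{-3\gamma s/4}\big)\|\mu\|,\qquad\|G_s\|_2\le C2^{-\gamma s/4}(\lambda\|\mu\|)^{1/2}.
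$$
Both bounds are summable in $s$.
\end{proof}

\subsection*{End of the proof}

Let $\sigma_0=|\mu|+|b|$, and let $E_0$ be the Borel set of those $x$ for which $(MK)\star\sigma_0(x)=\infty$ or $\sigma_0(x-Z)>0$. The first condition defines a set of zero capacity, by Proposition \ref{wcap}. So does the second. Indeed, an admissible measure $\nu$ satisfies $\nu(B(x,r))\le r^{N-1}$ and hence vanishes on all translates of $Z$, so that $\int\sigma_0(x-Z)\,d\nu(x)=0$ by Fubini's theorem. Thus $\ca(E_0)=0$.

Since $|K|\le MK$, the functions $u$, $w$ and $v$ are defined off $E_0$. Let $x\notin E_0$. For $\sigma_0$-almost every $y$, the point $x-y$ is a Lebesgue point of $K$ and of the truncated kernels in \eqref{defw}. The means of all these kernels on $B(x-y,r)$ are dominated by $MK(x-y)$. By dominated convergence,
\begin{equation}\label{precise}
u_{B(x,r)}\to u(x)\quad\text{and}\quad v_{B(x,r)}\to v(x)\quad\text{as }r\to0,\qquad x\notin E_0.
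\end{equation}

The measure $|b|$ is carried by $U$. So almost every $a\notin U$ lies outside $E_0$, is a Lebesgue point of $\nabla v$, and satisfies $|b|(B(a,r))=o(r^N)$. We prove \eqref{difcap} at each such point, with $\vec v=\nabla v(a)$. This suffices, because $|U|\le C\|\mu\|/\lambda$ and $\lambda$ is arbitrary.

Set $\sigma=|b|+|\nabla v-\vec v|\,dy$. Then
$$
\ep(r)=\sup_{0<s\le2r}s^{-N}\sigma(B(a,s))\to0\qquad\text{as }r\to0.
$$
Let $x\in B(a,r)\setminus E_0$, with $d=|x-a|>0$. Apply Poincar\'e's inequality to $v(y)-\vec v\cdot y$ on the balls $B(x,2^{-k}d)$ and $B(a,2^{1-k}d)$, $k\ge0$, all of which lie in $B(a,2d)$. Summing over $k$ and using \eqref{precise} and \eqref{local}, we find
$$
|u(x)-u(a)-\vec v\cdot(x-a)|\le C\int_{B(a,2d)}\big(\widetilde K(x-y)+|a-y|^{1-N}\big)\,d\sigma(y),
$$
where $\widetilde K(x)=|K(x)|+|x|^{1-N}$. We finish as in \cite{V}, by noting that $1/d\le2/|y-a|$ in the domain of integration. Let $d\sigma_r(y)=|y-a|^{-1}\chi_{B(a,2r)}(y)\,d\sigma(y)$. Summation over dyadic annuli shows that $\|\sigma_r\|\le C\ep(r)r^{N-1}$ and that $\int_{B(a,2d)}|a-y|^{1-N}d\sigma(y)\le C\ep(r)d$. Hence
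$$
\frac{|u(x)-u(a)-\vec v\cdot(x-a)|}{|x-a|}\le C_2\,\ep(r)+C_2\,(\widetilde K\star\sigma_r)(x).
$$
If $t\le2C_2\ep(r)$, we bound the capacity in \eqref{difcap} by $\ca(B(a,r))$. For larger $t$ we apply Proposition \ref{wcap} to $\sigma_r$ and to the two kernels $K$ and $|x|^{1-N}$. It follows that the supremum in \eqref{difcap} is at most $C\ep(r)r^{N-1}$, which proves Theorem A.

\section{Proof of Theorem B}

Comparing means on successive dyadic dilates of a ball, and using \eqref{precise} for one fixed $\lambda$, we get $|u(x)-u_{B(x,r)}|\le CrI(x)/C_0$ for all $x\notin E_0$ and $r>0$. If $r=|x-y|$, then $B(y,r)\subset B(x,2r)$, and so $|u_{B(y,r)}-u_{B(x,2r)}|\le CrI(x)/C_0$. This gives \eqref{lip} when $C_0$ is large enough.

To estimate $I$, take $\lambda>0$ and write $u=v+w$ as in \eqref{defw}. For $a\notin U$, \eqref{local} and \eqref{ball} yield
$$
\int_{B(a,r)}|w|\,dx\le Cr\,|b|(B(a,2r)).
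$$
Together with Poincar\'e's inequality for $v$ and Proposition \ref{sobolev}, this shows that
$$
I\le C_3\big(MF+MG+M|b|\big)\qquad\text{on }\RN\setminus U.
$$
The operator $M$ is of weak type $(1,1)$ on measures and is bounded on $L^2$. Therefore
$$
|\{I>3C_3\lambda\}|\le|U|+\frac C\lambda\big(\|F\|_1+\|b\|\big)+\frac C{\lambda^2}\|G\|_2^2\le\frac C\lambda\|\mu\|,
$$
as required.

\section{Proof of Theorem C}

In this section $K$ satisfies only \eqref{uloc}. We adapt the method of random translations and signs from Stein's maximal principle \cite{St}, in a form that will also serve for Theorem D.

Let $\UB=B(0,1)$. A \emph{test} is a pair $(E,\kappa)$, where $E\subset\UB$ has positive measure and $\kappa>0$. Fix a family $\mathcal F$ of tests. We say that the ball $B(x,r)$ is \emph{$(\lambda,\delta)$-steep} for $u\in L^1_{\loc}$ if, for some $(E,\kappa)\in\mathcal F$,
$$
\big|\{(y,z)\in E\times\UB:\kappa\,|u(x+ry)-u(x+rz)|>\lambda r\}\big|>\delta\,|E|\,|\UB|.
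$$
Let $S(u;\lambda,\delta,\rho)$ be the set of centers of the $(\lambda,\delta)$-steep balls of radius less than $\rho$. Both inequalities in the definition are strict, so steepness survives small perturbations of $x$ in $\RN$ and of $u$ in $L^1_{\loc}$. Thus $S(u;\lambda,\delta,\rho)$ is open. Moreover, if $u_n\to u$ in $L^1_{\loc}$, Fatou's lemma gives
\begin{equation}\label{lsc}
|V\cap S(u;\lambda,\delta,\rho)|\le\liminf_{n\to\infty}|V\cap S(u_n;\lambda,\delta,\rho)|
\end{equation}
for every measurable set $V$.

From now on $\delta=2^{-N-2}$. A point $x$ is \emph{regular} for $u$ if $x\notin S(u;m,\delta/2,1/m)$ for some positive integer $m$.

\begin{lemma}\label{baire}
Suppose that the functions $f$ for which the regular points of $K\star f$ have positive measure form a non-meagre subset of $L^1(\RN)$. Then there are $C$ and $0<\rho\le1$ such that
\begin{equation}\label{steep}
|\UB\cap S(K\star\mu;\lambda,\delta,\rho)|\le C\|\mu\|/\lambda
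\end{equation}
for all finite Radon measures $\mu$ and all $\lambda>0$.
\end{lemma}

\begin{proof}
For a dyadic cube $Q$ and an integer $m\ge1$ let
$$
X_{Q,m}=\big\{f\in L^1:|Q\cap S(K\star f;m,\delta/2,1/m)|\le|Q|/4\big\}.
$$
These sets are closed, by \eqref{uloc} and \eqref{lsc}. By Lebesgue's density theorem they cover the non-meagre set in the statement. So some $X_{Q,m}$ contains a closed ball of $L^1$, say of center $f_0$ and radius $\ep$. Put $\rho=1/m$ and $D=Q-\UB$.

Let $\|g\|_1\le1$, let $n\ge1$, and set $S=\UB\cap S(K\star g;nm/\ep,\delta,\rho)$. Choose points $z_1,\dots,z_n$ uniformly in $D$ and signs $\sigma_1,\dots,\sigma_n$ uniformly in $\{-1,1\}$, all independently. The function
$$
f=f_0+\frac\ep n\sum_{i=1}^n\sigma_i\,g(\cdot-z_i)
$$
always belongs to $X_{Q,m}$.

Fix $x\in Q$. With probability $1-(1-|S|/|D|)^n$ there is an index $i$ such that $x-z_i\in S$. When this happens, some ball $B(x,r)$ with $r<\rho$ is $(m,\delta)$-steep for $u_i=\frac\ep n(K\star g)(\cdot-z_i)$. Freeze all the variables except $\sigma_i$, and write $K\star f=u'+\sigma_iu_i$. Since $\max(|p+q|,|p-q|)\ge|q|$, the same ball is $(m,\delta/2)$-steep for at least one of the functions $u'\pm u_i$, with the same test. Integrating over $x\in Q$ we obtain
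$$
\frac12\Big(1-\Big(1-\frac{|S|}{|D|}\Big)^n\Big)\le\frac14,
$$
and hence $|S|\le|D|/n$. By monotonicity in $\lambda$ and homogeneity, \eqref{steep} follows for $\mu=g\,dx$. For a general measure, mollify $\mu$ and use \eqref{lsc}.
\end{proof}

We now prove the theorem. If (i) holds, then $u$ is Lipschitz on each set $\{I\le t\}$, after removing a null set. By Lipschitz extension and Rademacher's theorem, $u$ is approximately differentiable almost everywhere, as observed in \cite{H}. In particular (i) and (ii) exclude each other.

Assume that (ii) fails, and let $\mathcal F$ consist of the single test $(\UB,1)$. Points of approximate differentiability are then regular, so Lemma \ref{baire} applies. Given $u=K\star\mu$, define the lower semicontinuous function
$$
I_0(x)=\inf\{\lambda>0:x\notin S(u;\lambda,\delta,\rho)\}.
$$
Applying \eqref{steep} to the translates of $\mu$, we get $t\,|B(a,1)\cap\{I_0>t\}|\le C\|\mu\|$ for all $a$ and $t$.

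Let $x$ and $y$ be Lebesgue points of $u$ with $0<|x-y|<\rho/2$, and let $\lambda>\max(I_0(x),I_0(y))$. A ball $B$ of radius $r<\rho$ centered at $x$ or at $y$ is not $(\lambda,\delta)$-steep. By Fubini's theorem there is a number $c_B$ such that
$$
|B\cap\{|u-c_B|>\lambda r\}|\le\delta|B|.
$$
If $B'\subset B$ are two such balls, of radii $r$ and $2r$, then the two exceptional sets do not cover $B'$, because $\delta(1+2^N)<1$. Hence $|c_B-c_{B'}|\le3\lambda r$. As $B$ shrinks, $c_B$ tends to the value of $u$ at its center. Summing along the balls $B(x,2^{1-k}|x-y|)$ and $B(y,2^{-k}|x-y|)$, $k\ge0$, we conclude that
\begin{equation}\label{chain}
|u(x)-u(y)|\le C|x-y|\big(I_0(x)+I_0(y)\big).
\end{equation}
So \eqref{lip} holds for all pairs of Lebesgue points with $I=CI_0+2|u|/\rho$. By \eqref{uloc}, $\int_{B(a,1)}|u|\,dx\le C\|\mu\|$. This proves (i).

\section{Proof of Theorem D}

Parts (a) and (c) rest on one observation. Let $K$ be homogeneous and satisfy \eqref{uloc}, and fix a family of tests. For $x\ne0$ let $J(x)$ be the supremum of those $\lambda$ for which some ball $B(x,r)$, $r<|x|$, is $(\lambda,\delta)$-steep for $K$. Put $J(x)=0$ if there are none. Then $J$ is lower semicontinuous and $J(sx)=s^{-N}J(x)$. If \eqref{steep} holds for the Dirac mass at the origin, then
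$$
\int_{S^{N-1}}\min\big(\lambda\rho^N,J(\theta)\big)\,d\theta=N\lambda\,|B(0,\rho)\cap\{J>\lambda\}|\le C.
$$
Letting $\lambda\to\infty$, we see that $J\in L^1_{\loc}(\RN\setminus\{0\})$. Lemma \ref{baire} therefore has the following consequence.

\begin{lemma}\label{homog}
If $J\notin L^1_{\loc}(\RN\setminus\{0\})$, then for all $f$ in a residual subset of $L^1(\RN)$ almost no point is regular for $K\star f$.
\end{lemma}

\subsection*{Part (a)}

Let $F$ be a non-decreasing function on $[-1,1]$ that vanishes on $[-1,0]$, and let
\begin{equation}\label{edge}
K(x)=|x|^{1-N}F(x_1/|x|).
\end{equation}
We claim that $K$ has property (ii) if $\int_0^1F(t)\,dt/t=\infty$. Use the single test $(\UB,1)$. Let $1<|x|<2$, with $x_1>0$ small. Take $r=Lx_1$, where $L=L(N)$ is so large that $\{z_1\le0\}$ contains a quarter of $B(x,r)$. On that quarter $K=0$, while $K(y)\ge cF(x_1/3)$ on the half of $B(x,r)$ where $y_1\ge x_1$. Since $\delta<1/8$, we get $J(x)\ge cF(x_1/3)/x_1$. The claim follows from Lemma \ref{homog}.

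Now put $a_k=\vartheta(2^{-k})$, so that $a_k\downarrow0$ and $\sum a_k=\infty$. Define
$$
l_k=2^{-k}(a_k-a_{k+1}),\qquad g=\sum_{k\ge1}2^k\chi_{(0,l_k)},\qquad F(t)=\int_{-1}^tg(s)\,ds.
$$
Then $0\le F\le1$, and
$$
\int_0^1F(t)\,\frac{dt}t=\int_0^1g(s)\log\frac1s\,ds\ge\log2\sum_{k\ge1}k(a_k-a_{k+1})=\log2\sum_{k\ge1}a_k=\infty.
$$
So the kernel \eqref{edge} has property (ii).

It remains to estimate $\alpha$. The function $g$ is supported in $[0,1/2]$, where the image of Lebesgue measure on $A$ under $x\mapsto x_1/|x|$ has bounded density. The kernel is continuous and locally in $W^{1,1}$ off the origin, and $|\nabla K|\le C(1+g(x_1/|x|))$ on $A$. Also $\int(g-2^{n+1})^+\le a_{n+1}$ for $n\ge0$. After multiplying $K$ by a small constant, we obtain $\alpha(t)\le a_{n+1}\le\vartheta(t)$ for $2^{-n-1}<t\le2^{-n}$.

\subsection*{Part (b)}

Let $\psi\ge0$ be a smooth radial function with integral $1$, supported in $\{1<|x|<2\}$. Given positive integers $L_n$, put $\ep_0=1$ and $\ep_n=2^{-L_n-1}\ep_{n-1}$. Let $K=\sum_{n\ge1}K^{(n)}$, where
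$$
K^{(n)}(x)=\ep_n\sin\Big(\frac{x_1}{\ep_n}\Big)\sum_{s=1}^{L_n}\frac{\vartheta(2^{-s})}{(2^s\ep_n)^N}\,\psi\Big(\frac x{2^s\ep_n}\Big).
$$
Since $\sum_s\vartheta(2^{-s})=\infty$, we can choose the $L_n$ successively so that
$$
\Theta_n:=\sum_{s=1}^{L_n}\vartheta(2^{-s})\ge n\Big(1+\sum_{m<n}\|\nabla K^{(m)}\|_1\Big).
$$

The terms of the double series are supported in distinct dyadic annuli inside $\UB$. Put $R=2^s\ep_n$. The derivatives of order $j\le2$ of the term with indices $(n,s)$ are bounded by $C\vartheta(\ep_n/R)R^{-N}\ep_n^{1-j}$. This gives \eqref{old} for $j=0,1$. Extend $\vartheta$ by a constant to the right of $1$. By concavity, $\vartheta(\ep_n/R)\min(1,|h|/\ep_n)\le\vartheta(|h|/R)$, and therefore
$$
|\nabla K(x+h)-\nabla K(x)|\le C\,\vartheta(|h|/|x|)\,|x|^{-N},\qquad|h|\le|x|/2.
$$
Hence $\omega(t)\le C(t+\vartheta(t))\le C\vartheta(t)$. A small multiple of $K$ thus has $\alpha=0$ and $\omega\le\vartheta$.

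Consider $c_n=\ep_n^{-1}\int K(y)\sin(y_1/\ep_n)\,dy$. The contribution of $K^{(n)}$ is
$$
\sum_{s=1}^{L_n}\vartheta(2^{-s})\int\psi(y)\sin^2(2^sy_1)\,dy\ge c\,\Theta_n.
$$
An integration by parts shows that the $K^{(m)}$ with $m<n$ contribute at most $\Theta_n/n$ in absolute value. Those with $m>n$ are supported in $B(0,\ep_n)$ and contribute at most $C$. So $c_n\to\infty$.

Let $f_n(x)=\sin(x_1/\ep_n)\chi_{B(0,2)}(x)$. Since $K$ is odd in $x_1$ and supported in $\UB$,
$$
(K\star f_n)(x)=-c_n\ep_n\cos(x_1/\ep_n),\qquad x\in\UB.
$$
A smooth function satisfying \eqref{lip} has $|\nabla u|\le2t$ almost everywhere on $\{I\le t\}$. Property (i), with $t=c_n/4$, would then give
$$
\big|\{x\in\UB:|\sin(x_1/\ep_n)|>1/2\}\big|\le C/c_n,
$$
which is false for large $n$. By Theorem C, the kernel has property (ii).

\subsection*{Part (c)}

For $0<\ep<1$ let $\Lambda_\ep(x_1,x')=(\ep x_1,x')$ and $G_\ep(x)=\ep\,|\Lambda_\ep x|^{1-N}$. Our kernel is
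$$
K=\sum_{k\ge1}2^{-k}G_{\ep_k},\qquad\ep_k=\exp(-\exp4^k).
$$
The change of variables $y=\Lambda_\ep x$ shows that the $G_\ep$ satisfy \eqref{uloc} uniformly. So $K$ satisfies it too.

We have $(G_\ep\star\mu)(x)=\ep\,u(\Lambda_\ep x)$, where $u$ is the potential, for the kernel $|x|^{1-N}$, of the image of $\mu$ under $\Lambda_\ep$. Let $I$ be the function that Theorem B associates with $u$. The map $\Lambda_\ep$ has norm $1$ and determinant $\ep$. Hence $G_\ep\star\mu$ satisfies \eqref{lip} off a null set with the coefficient $I_\ep=\ep\,I\circ\Lambda_\ep$, and $t\,|\{I_\ep>t\}|\le C\|\mu\|$ uniformly in $\ep$. It follows that
$$
\Big|\Big\{\sum_k2^{-k}I_{\ep_k}>t\Big\}\Big|\le\sum_k\big|\{I_{\ep_k}>c\,2^{k/2}t\}\big|\le\frac Ct\,\|\mu\|.
$$
Thus $K$ has property (i), even with a global weak type bound.

Now let $\mathcal F$ be the family of all tests $(E,\kappa)$ for which $\kappa|E|^{-1}\chi_E\,dy$ is admissible. They all have $\kappa\le1$. Suppose that $u$ is differentiable in the capacity sense at $x$. Then there is a constant $C_x$ such that
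$$
t\,\ca\big(\{y\in\UB:|u(x+ry)-u(x)|>tr\}\big)\le C_x
$$
for all $t>0$ and all small $r$. Given a test, take $t=m/(2\kappa)$. The set above then fills at most the fraction $2C_x/m$ of $E$, and at most the fraction $CC_x/m$ of $\UB$. Choosing $m$ large, we see that $x$ is regular. By Lemma \ref{homog}, it only remains to show that $J\notin L^1_{\loc}(\RN\setminus\{0\})$.

Let $k$ be large and $\ep=\ep_k$. Take $x$ with $1<x_1<2$ and $2\ep<d<\sqrt\ep$, where $d=|x'|$. The ball $B(x,3d)$ contains the cylinder
$$
T=\{y:|y_1-x_1|<d,\ |y'|<\ep\},
$$
and at least half of its points $z$ satisfy $|z'|\ge d$. Let $z$ be such a point and let $y\in T$. Every term of $K$ decreases with the distance to the first axis, so
$$
K(y)-K(y_1,z')\ge2^{-k}\big(G_\ep(y)-G_\ep(y_1,z')\big)\ge c\,2^{-k}\ep^{2-N}.
$$
For $\zeta_1>0$ and every $l$ we have
$$
|\partial_1G_{\ep_l}(\zeta)|\le(N-1)\,G_{\ep_l}(\zeta)/\zeta_1\le(N-1)\,|\zeta'|^{2-N}/\zeta_1^2.
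$$
Hence $|K(y_1,z')-K(z)|\le Cd^{3-N}\le C\sqrt\ep\,\ep^{2-N}$. For large $k$ we conclude that
\begin{equation}\label{ridge}
K(y)-K(z)\ge c\,2^{-k}\ep^{2-N}.
\end{equation}

Normalized Lebesgue measure on $T$ gives mass at most $C\min(s^N\ep^{1-N}/d,\ s/d,\ 1)$ to any ball of radius $s$. Integrating against $s^{-N}ds$, we find that its potential for the kernel $|x|^{1-N}$ is at most $C\ep^{2-N}d^{-1}\log(d/\ep)$. After rescaling, this says that $\mathcal F$ contains the test
$$
E=\frac{T-x}{3d},\qquad\kappa=\frac{c\,(\ep/d)^{N-2}}{\log(d/\ep)}.
$$
By \eqref{ridge}, $J(x)\ge c\,2^{-k}d^{1-N}/\log(d/\ep)$. Therefore
$$
\int_{1<|x|<3}J\,dx\ge c\,2^{-k}\int_{2\ep}^{\sqrt\ep}\frac{ds}{s\log(s/\ep)}\ge c\,2^{-k}\log\log\frac1{\ep_k}=c\,2^k.
$$
Letting $k\to\infty$ finishes the proof of Theorem D.

\subsection*{Remarks}

1. In part (a) one may take for $g$ any non-negative, non-increasing, integrable function on $(0,1/2)$ that is not in $L\log L$, and still get property (ii). Indeed $g(s)\le\|g\|_1/s$, so $\int g(s)\log(1/s)\,ds=\infty$. Hence $L\log L$ cannot be replaced in Theorem A by any larger Orlicz class. Taking $F=\chi_{(0,1]}$ in \eqref{edge} and subtracting $\frac12|x|^{1-N}$, we also see that the kernel $\operatorname{sign}(x_1)\,|x|^{1-N}$ has property (ii).

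2. Let $K$ be a homogeneous kernel with property (i), and use the test $(\UB,1)$. By Lemma \ref{homog}, $J$ is locally integrable off the origin. The proof of \eqref{chain} gives $|K(x)-K(y)|\le C|x-y|(J(x)+J(y))$ for Lebesgue points with $|x-y|<|x|/2$. By the theorem of Koskela and Saksman \cite{KS}, such an inequality with integrable $J$ characterizes the functions whose gradient is in $H^1$. This is the necessary condition mentioned in the introduction, and the kernel of part (c) satisfies it. The weak type $(1,1)$ of singular integrals with kernels in $H^1$ of the sphere has recently been disproved \cite{X}. Our example is of a different nature, since for it the weak type Lipschitz estimate holds and only the capacitary conclusion fails.

\end{document}
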